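\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsmath,url}
\newcommand{\Dfn}[1]{{\sf #1}}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\def\wt{\operatorname{wt}}
\def\W{\mathcal{W}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[The asymptotic diameter of multiassociahedra]{The asymptotic diameter \\ of multiassociahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In this article, we show that the flip graph on the $k$-triangulations of a
  convex $n$-gon has diameter $(2-o(1))kn$.  This holds for every fixed $k$,
  and more generally whenever $k=n^{o(1)}$.  It extends the asymptotic form of
  a theorem by Sleator, Tarjan and Thurston from triangulations to all
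  multitriangulations, and shows that the upper bound given by Nakamigawa is
  asymptotically sharp.  The lower bound comes from a signed sum of truncated
  vertex degrees, which a flip changes by at most one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The diameter of the flip graph on the triangulations of a convex $n$-gon was
determined by Daniel Sleator, Robert Tarjan and William Thurston in
\cite{SleatorTarjanThurston1988}: using volumes of hyperbolic polyhedra, they
showed that it equals $2n-10$ for large $n$.  A combinatorial proof of the
lower bound $2n-O(\sqrt n)$ was later given by Patrick
Dehornoy~\cite{Dehornoy2010}, and Lionel Pournin~\cite{Pournin2014} established
the value $2n-10$ for all $n>12$.

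Multitriangulations arise when one allows up to $k$ diagonals to cross
mutually.  They go back to Vasilis Capoyleas and J\'anos
Pach~\cite{CapoyleasPach1992}.  Tomoki Nakamigawa~\cite{Nakamigawa2000} and,
independently, Andreas Dress, Jacobus Koolen and Vincent
Moulton~\cite{DressKoolenMoulton2002} proved that all $k$-triangulations of the
$n$-gon have the same number of edges and that they are connected by flips.
They are the facets of a simplicial complex known as the multiassociahedron,
and were enumerated by Jakob Jonsson~\cite{Jonsson2005}.  Vincent Pilaud and
Francisco Santos~\cite{PilaudSantos2009} described their flips in terms of star
polygons, which take over the role of the triangles.

Much less is known about distances in the flip graph once $k\geq 2$.  Nakamigawa
bounded the diameter from above by $2k(n-4k-1)$ for large $n$.  In the other
direction, there are two $k$-triangulations at distance at least $k(n-2k-1)$
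when $n\geq 4k$, see \cite[Lemma~5.5]{PilaudSantos2009}.  Pilaud raised the
coefficient of $n$ from $k$ to $k+\frac12$ in his thesis
\cite[Chapter~2]{Pilaud2010}, where he points out that the asymptotic value of
the diameter is unknown for $k\neq 1$.  The question was taken up again, for all
multi-cluster complexes, by Cesar Ceballos, Jean-Philippe Labb\'e and Christian
Stump in~\cite{CeballosLabbeStump2014}.

In this paper, we determine this asymptotic value for every $k$: the diameter is
$2kn-o(n)$.  Our estimate is uniform in $k$, and yields the equivalent $2kn$ as
long as $k=n^{o(1)}$.  We do not determine the terms of lower order.

To obtain the lower bound, we assign to every $k$-triangulation a weight that
changes by at most one under a flip.  This strategy is already behind the volume
argument in~\cite{SleatorTarjanThurston1988}, and was carried out with
combinatorial weights on triangles by Claire Mathieu and William
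Thurston~\cite{MathieuThurston2024}.  Our weight involves neither triangles nor
stars: for certain vertices and certain intervals, it records whether the vertex
has no, one, or at least two neighbours in the interval.  Apart from the upper
bound, all we need from the literature is the number of edges of a
$k$-triangulation and the description of a flip by Pilaud and Santos.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multitriangulations of a convex polygon}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:definitions}

Let $k\geq 1$ and $n\geq 2k+1$.  We label the vertices of a convex $n$-gon in
circular order with the elements of $[n]:=\{1,2,\dots,n\}$, and draw them on a
line.  An \Dfn{interval} is a set of consecutive integers in $[n]$.

An \Dfn{edge} is a pair $(i,j)$ of vertices with $i<j$.  We call $i$ its
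\Dfn{opener} and $j$ its \Dfn{closer}.  Two edges $(a,c)$ and $(b,d)$ with
$a<b<c<d$ are said to \Dfn{cross}, and an \Dfn{$\ell$-crossing} is a set of
$\ell$ edges any two of which cross.  A \Dfn{$k$-triangulation} is a set of
edges that contains no $(k+1)$-crossing and is maximal with this property.

An edge $(i,j)$ is \Dfn{relevant} if $k<j-i<n-k$.  Only relevant edges can occur
in a $(k+1)$-crossing, so the other edges belong to every $k$-triangulation.
The following is due to Nakamigawa~\cite{Nakamigawa2000} and to Dress, Koolen
and Moulton~\cite{DressKoolenMoulton2002}, see also
\cite[Corollary~4.4]{PilaudSantos2009}:

\begin{thm}\label{thm:purity}
  Every $k$-triangulation of the $n$-gon has exactly $k(n-2k-1)$ relevant
  edges.
\end{thm}

Two $k$-triangulations \Dfn{differ by a flip} if one is obtained from the other
by removing one edge and inserting another.  The \Dfn{flip graph} has the
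$k$-triangulations of the $n$-gon as vertices, two of them being adjacent if
they differ by a flip.  We write $\delta(n,k)$ for its diameter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distances in the flip graph}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:distances}

We first recall the upper bound from~\cite{Nakamigawa2000}, see also
\cite[Section~5]{PilaudSantos2009}:

\begin{thm}\label{thm:upper}
  The flip graph is connected, and $\delta(n,k)\leq 2k(n-2k-1)$.  For
  $n>8k^3+4k^2$ we have $\delta(n,k)\leq 2k(n-4k-1)$.
\end{thm}

In view of Theorem~\ref{thm:purity}, this says that two flips per relevant edge
always suffice.  Our main result, which we prove in
Section~\ref{sec:construction}, is that almost as many may be necessary:

\begin{thm}\label{thm:lower}
  Let $k\geq 1$ and $r\geq 15$ be integers, and let $n\geq (kr)^{r+3}$.  Then
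  $$
  \delta(n,k)\geq 2kn\left(1-\frac{14}{r}\right).
  $$
\end{thm}

Choosing $r$ in terms of $n$ and $k$ we obtain the following, where $\log$ is
the natural logarithm:

\begin{cor}\label{cor:asymptotic}
  For all $k\geq 1$ and $n\geq 2k+4$ we have
  $$
  2kn\left(1-\frac{30\log(k\log n)}{\log n}\right)\leq\delta(n,k)\leq 2kn.
  $$
  In particular, $\delta(n,k)=2kn-o(n)$ for every fixed $k$, and
  $\delta(n,k)/(kn)$ tends to $2$ whenever $n\to\infty$ and
  $\log k=o(\log n)$.
\end{cor}

\begin{proof}
  The upper bound follows from Theorem~\ref{thm:upper}.  For the lower bound,
  put $y:=\log n/\big(2\log(k\log n)\big)$, so that the left hand side equals
  $2kn(1-15/y)$.  Since $n\geq 6$, we have $0<y\leq\log n$.  If $y<15$ there is
  nothing to show.  Otherwise, $r:=\lfloor y\rfloor$ satisfies $r\geq 15$ and
  $$
  (r+3)\log(kr)\leq 2y\log(k\log n)=\log n.
  $$
  Thus Theorem~\ref{thm:lower} applies, and $r>y-1\geq 14y/15$ gives
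  $14/r\leq 15/y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flips and stars in $k$-triangulations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:flips}

When a diagonal of an ordinary triangulation is flipped, the four sides of the
surrounding quadrilateral are present before and after the flip.  In this
section we derive a substitute for this fact that is valid for all $k$.

Let $s_0,s_1,\dots,s_{2k}$ be distinct vertices in circular order, with indices
taken modulo $2k+1$.  The \Dfn{$k$-star} on these vertices consists of the edges
joining $s_i$ and $s_{i+k}$, for all $i$.  Thus, the two neighbours of $s_i$ in
the star are $s_{i+k}$ and $s_{i+k+1}$, and these are consecutive in the circular
order of the vertices of the star.  An edge \Dfn{bisects} the star \Dfn{at}
$s_i$ if it joins $s_i$ to a vertex lying strictly between $s_{i+k}$ and
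$s_{i+k+1}$ in circular order.

The following was shown by Pilaud and Santos in \cite[Theorem~3.5,
Corollary~4.2 and Lemma~5.1]{PilaudSantos2009}:

\begin{thm}\label{thm:stars}
  A relevant edge $e$ of a $k$-triangulation $T$ belongs to exactly two
  $k$-stars contained in $T$.  There is a unique edge $f$ that bisects one of
  these stars at one of its endpoints and the other star at its other endpoint.
  The only $k$-triangulations containing $T\setminus\{e\}$ are $T$ and
  $(T\setminus\{e\})\cup\{f\}$.
\end{thm}

We will use it through the next lemma, which is illustrated in
Figure~\ref{fig:flip}.

\begin{figure}
  \centering
  \setlength{\unitlength}{25pt}
  \begin{picture}(10.4,3.8)(0,-1.6)
    \put(0,0){\hbox{$a$}}
    \put(2,0){\hbox{$p$}}
    \put(4,0){\hbox{$b$}}
    \put(6,0){\hbox{$q$}}
    \put(8,0){\hbox{$c$}}
    \put(10,0){\hbox{$d$}}
    \qbezier(0.15,0.5)(4.15,3.5)(8.1,0.5)
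    \qbezier(4.15,0.5)(7.15,3.0)(10.1,0.5)
    \qbezier(2.15,-0.3)(6.15,-2.7)(10.15,-0.3)
    \qbezier(6.15,-0.3)(8.1,-1.2)(10.0,-0.25)
  \end{picture}
  \caption{A flip exchanges the two edges drawn above the line.  The two edges
    drawn below are present before and after the flip.}
  \label{fig:flip}
\end{figure}

\begin{lem}\label{lem:flip}
  Let $T$ and $T'$ differ by a flip.  Then the two edges that are exchanged
  cross.  Writing them as $(a,c)$ and $(b,d)$ with $a<b<c<d$, there are vertices
  $p$ and $q$ with
  $$
  a\leq p<b<q\leq c
  $$
  such that $(p,d)$ and $(q,d)$ belong to $T\cap T'$.
\end{lem}

\begin{proof}
  Since $T$ is maximal, $T\cup T'$ contains a $(k+1)$-crossing.  It is contained
  neither in $T$ nor in $T'$, so it contains both exchanged edges.  Hence these
  edges cross and are relevant.  The statement is symmetric in $T$ and $T'$, so
  we may assume that $(a,c)\in T$ and $(b,d)\in T'$.

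  By Theorem~\ref{thm:stars}, there is a $k$-star $R\subseteq T$ that contains
  $(a,c)$ and is bisected at $d$ by $(b,d)$.  This means that $b$ is not a
  vertex of $R$, and that the two neighbours of $d$ in $R$ are the last vertex
  $p$ of $R$ before $b$ and the first vertex $q$ of $R$ after $b$, in circular
  order.  Since $a$ and $c$ are vertices of $R$ and $a<b<c$, we find
  $a\leq p<b<q\leq c$.  The edges $(p,d)$ and $(q,d)$ belong to $T$ and are
  different from $(a,c)$, so they also belong to $T'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Windows and weights of $k$-triangulations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:weights}

Suppose that we want to transform $T_+$ into $T_-$.  The obvious way to measure
progress is to count the edges of $T_+$ that are present, and to subtract the
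number of edges of $T_-$ that are present.  A flip may change this number by
two, and so one loses a factor two.  The idea is to count the edges with a given
closer in groups, and to stop counting at two in each group.  For a suitable
choice of groups, Lemma~\ref{lem:flip} then shows that a flip can make progress
on only one of its two edges.

Let $I$ be a non-empty interval and let $u$ be a vertex larger than all elements
of $I$.  The \Dfn{window} with interval $I$ and closer $u$ is the set of edges
$$
W(I,u):=\{(x,u): x\in I\}.
$$
Consider a family $\W$ of windows, each $W\in\W$ being equipped with a
\Dfn{sign} $\varepsilon(W)\in\{+1,-1\}$.  We call $\W$ \Dfn{admissible} if
\begin{enumerate}
\item[(i)] its windows are pairwise disjoint and consist of relevant edges, and
\item[(ii)] whenever $a<b<c<d$, the edge $(b,d)$ lies in a window
  $W(I,d)\in\W$, and the edge $(a,c)$ lies in a window of $\W$ of the opposite
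  sign, then $a$ and $c$ belong to $I$.
\end{enumerate}
The \Dfn{weight} of a set of edges $G$ with respect to $\W$ is
$$
\wt(G):=\sum_{W\in\W}\varepsilon(W)\min\big(2,\abs{G\cap W}\big).
$$

\begin{prop}\label{prop:lipschitz}
  If $\W$ is admissible and the $k$-triangulations $T$ and $T'$ differ by a
  flip, then $\abs{\wt(T)-\wt(T')}\leq 1$.
\end{prop}

\begin{proof}
  Let $U:=T\cap T'$.  By Lemma~\ref{lem:flip} and by symmetry, we may assume
  that $T=U\cup\{(a,c)\}$ and $T'=U\cup\{(b,d)\}$ with $a<b<c<d$.  Put
  $$
  \alpha:=\wt(T)-\wt(U)\quad\text{and}\quad\beta:=\wt(T')-\wt(U).
  $$
  Since the windows are disjoint, $\alpha$ is either zero or the sign of the
  window containing $(a,c)$.  Similarly, $\beta$ is either zero or the sign of
  the window containing $(b,d)$.  Therefore $\abs{\alpha-\beta}\leq 1$, except
  possibly when the two edges lie in windows of opposite signs.

  In this case, let $W(I,d)$ be the window containing $(b,d)$.  By
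  Condition~(ii), the interval $I$ contains $a$ and $c$, and thus also the
  vertices $p$ and $q$ of Lemma~\ref{lem:flip}.  It follows that $U$ already has
  two edges in $W(I,d)$, namely $(p,d)$ and $(q,d)$.  Hence $\beta=0$, and again
  $\abs{\alpha-\beta}\leq 1$.
\end{proof}

\begin{cor}\label{cor:windows}
  Let $\W$ be an admissible family of $N$ windows.  Suppose that two distinct
  edges are chosen in each window, and let $G_+$ and $G_-$ be the sets of edges
  chosen in the positive and in the negative windows, respectively.  If neither
  $G_+$ nor $G_-$ contains a $(k+1)$-crossing, then
  $$
  \delta(n,k)\geq 4N-2k(n-2k-1).
  $$
\end{cor}

\begin{proof}
  Let $D:=k(n-2k-1)$, and let $N_+$ and $N_-$ be the numbers of positive and of
  negative windows.  Extend $G_+$ and $G_-$ in any way to $k$-triangulations
  $T_+$ and $T_-$.

  The positive windows contribute $2N_+$ to the weight of $T_+$.  By
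  Theorem~\ref{thm:purity}, $T_+$ has $D-2N_+$ relevant edges outside of $G_+$,
  so at most that many of its edges lie in negative windows.  Therefore
  $$
  \wt(T_+)\geq 2N_+-(D-2N_+)=4N_+-D.
  $$
  In the same way we obtain $\wt(T_-)\leq D-4N_-$.  By
  Proposition~\ref{prop:lipschitz}, the distance between $T_+$ and $T_-$ is at
  least $\wt(T_+)-\wt(T_-)\geq 4N-2D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distant $k$-triangulations from plane forests}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:construction}

In this section we prove Theorem~\ref{thm:lower}.  By
Corollary~\ref{cor:windows}, we are looking for an admissible family in which
almost every vertex is the closer of $k$ windows.  Condition~(ii) suggests that
the intervals should be nested, and since we need $k$ disjoint intervals for
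each closer, we arrange them in a forest.  As in
\cite[Lemma~5.5]{PilaudSantos2009}, we will avoid $(k+1)$-crossings by taking
unions of $k$ sets of edges without crossings.

Fix positive integers $M\geq k$, $L$, $r$ and $t$, and put $m:=M-k+1$.  Consider
a plane forest consisting of $t$ complete $M$-ary trees, in which the leaves
have \Dfn{height} $0$ and the roots have height $r$.  To each node $v$ of height
$h$ we assign an interval $B(v)$ of $k+Lm^h$ vertices, its \Dfn{block}.  The
last $Lm^h$ vertices of the block are called \Dfn{active}.

The blocks are placed one after the other in postorder, beginning at the vertex
$1$.  Thus, the blocks of $v$ and of all its descendants together form an
interval $I(v)$.  If $v$ has children $v_1,\dots,v_M$, then $I(v)$ consists of
$$
I(v_1),\ I(v_2),\ \dots,\ I(v_M),\ B(v),
$$
in this order, see Figure~\ref{fig:forest}.  We require that the total number of
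vertices in the blocks is at most $n-k$.

\begin{figure}
  \centering
  \setlength{\unitlength}{25pt}
  \begin{picture}(13,3.8)(0,-1.8)
    \put(0,0){\framebox(1,0.6){$0$}}
    \put(2,0){\framebox(1,0.6){$0$}}
    \put(4,0){\framebox(1,0.6){$1$}}
    \put(6,0){\framebox(1,0.6){$0$}}
    \put(8,0){\framebox(1,0.6){$0$}}
    \put(10,0){\framebox(1,0.6){$1$}}
    \put(12,0){\framebox(1,0.6){$2$}}
    \qbezier(0.5,0.7)(2.6,3.0)(4.7,0.7)
    \qbezier(2.5,0.7)(3.4,1.7)(4.3,0.7)
    \qbezier(6.5,0.7)(8.6,3.0)(10.7,0.7)
    \qbezier(8.5,0.7)(9.4,1.7)(10.3,0.7)
    \qbezier(4.5,-0.1)(8.6,-3.1)(12.7,-0.1)
    \qbezier(10.5,-0.1)(11.4,-1.0)(12.3,-0.1)
  \end{picture}
  \caption{The blocks of one tree for $M=2$ and $r=2$, labelled with their
    heights.  The arcs above the line stand for edges of $G_-$, the arcs below
    for edges of $G_+$.}
  \label{fig:forest}
\end{figure}

Let $v$ be a node of height $h\geq 1$ with children $v_1,\dots,v_M$, and put
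$\ell:=Lm^{h-1}$.  Each child has $\ell$ active vertices, and $v$ has $m\ell$ of
them.  We denote the active vertices of the children in \emph{increasing} order
by
$$
x_1<x_2<\dots<x_{M\ell},
$$
and those of $v$ in \emph{decreasing} order by
$$
u_1>u_2>\dots>u_{m\ell}.
$$
Let $1\leq j\leq m\ell$ and $0\leq s\leq k-1$.  Then $j+s\ell\leq M\ell$, and
$x_{j+s\ell}$ lies in the block of the child $v_i$ with
$i=\lceil j/\ell\rceil+s$.  So does $x_{j+s\ell}-1$, because the first vertex of
a block is not active.  To the pair $(j,s)$ we associate the window
$$
W\big(I(v_i),u_j\big)\quad\text{with sign}\quad(-1)^h,
$$
and we call it a \Dfn{window of $v$}.  In this window we choose the two edges
$$
(x_{j+s\ell}-1,\,u_j)\quad\text{and}\quad(x_{j+s\ell},\,u_j),
$$
to which we give the \Dfn{colour} $s$.

Let $\W$ be the family of the windows of all nodes of positive height.  As in
Corollary~\ref{cor:windows}, we write $G_+$ and $G_-$ for the sets of edges
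chosen in the positive and in the negative windows.

\begin{eg}
  Let $k=2$, $M=3$ and $L=2$, so that $m=2$.  The first three leaves have the
  blocks $\{1,\dots,4\}$, $\{5,\dots,8\}$ and $\{9,\dots,12\}$, with active
  vertices $3,4,7,8,11$ and $12$.  Their parent has the block
  $\{13,\dots,18\}$, with active vertices $15,\dots,18$.  In the following
  table, the entry in column $x$ and row $u$ is the colour of the chosen edge
  $(x,u)$:
  $$
  \begin{array}{c|cccc|cccc|cccc|}
       & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
    18 &   & 0 & 0 &   &   & 1 & 1 &   &   &    &    &   \\ \hline
    17 &   &   & 0 & 0 &   &   & 1 & 1 &   &    &    &   \\ \hline
    16 &   &   &   &   &   & 0 & 0 &   &   & 1  & 1  &   \\ \hline
    15 &   &   &   &   &   &   & 0 & 0 &   &    & 1  & 1 \\ \hline
  \end{array}
  $$
  The eight non-empty boxes are the windows of the parent.  All of them are
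  negative.
\end{eg}

We begin with an observation on crossings between windows.

\begin{lem}\label{lem:descendant}
  Let $a<b<c<d$.  Suppose that $(a,c)$ lies in a window of $v$ and that $(b,d)$
  lies in a window of $w$.  Then $b\in I(v)$, and $v$ is equal to $w$ or is a
  descendant of $w$.
\end{lem}

\begin{proof}
  The interval $I(v)$ contains $a$ and $c$, and hence $b$.  The interval $I(w)$
  contains $b$ and $d$, and hence $c$.  Since $c\in B(v)$, the block of $v$ is
  one of the blocks that make up $I(w)$.
\end{proof}

\begin{prop}\label{prop:admissible}
  The family $\W$ is admissible.  Every active vertex of a node of positive
  height is the closer of exactly $k$ of its windows.
\end{prop}

\begin{proof}
  For fixed $v$ and $j$, the $k$ values of $s$ give $k$ different children
  $v_i$, whose intervals $I(v_i)$ are disjoint.  Windows with different closers
  have no edge in common.  This proves the second statement, and shows that the
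  windows are pairwise disjoint.

  Let $(x,u)$ be an edge in a window of $v$.  The first $k$ vertices of $B(v)$
  lie strictly between $x$ and $u$, whence $u-x>k$.  Moreover, $u\leq n-k$
  implies $u-x<n-k$.  Thus the edge is relevant, and Condition~(i) holds.

  To check Condition~(ii), let $a<b<c<d$.  Suppose that $(a,c)$ lies in a window
  of $v$, and that $(b,d)$ lies in a window $W(I(w'),d)$ of the opposite sign,
  where $w'$ is a child of $w$ and $d\in B(w)$.  As the signs differ, we have
  $v\neq w$.  By Lemma~\ref{lem:descendant}, the node $v$ is therefore a proper
  descendant of $w$, so that $I(v)\subseteq I(w'')$ for some child $w''$ of $w$.
  The same lemma gives $b\in I(v)$.  Since also $b\in I(w')$, we must have
  $w''=w'$.  Hence $a,c\in I(v)\subseteq I(w')$.
\end{proof}

\begin{prop}\label{prop:crossings}
  Neither $G_+$ nor $G_-$ contains a $(k+1)$-crossing.
\end{prop}

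\begin{proof}
  There are only $k$ colours, so it is enough to show that two chosen edges of
  the same colour $s$, lying in windows of the same sign, do not cross.  Assume
  to the contrary that $(a,c)$ and $(b,d)$ are two such edges with $a<b<c<d$,
  chosen in windows of $v$ and $w$, respectively.  By
  Lemma~\ref{lem:descendant}, there are two cases.

  Case 1: $v$ is a proper descendant of $w$.  Let $h$ be the height of $w$.  As
  the signs agree, $v$ has height at most $h-2$.  Since $b\in I(v)$, the vertex
  $b$ lies in the block of a node of height at most $h-2$.  However, the opener
  of an edge chosen in a window of $w$ lies in the block of a child of $w$,
  which has height $h-1$.

  Case 2: $v=w$.  With the notation used in the construction, we have $c=u_j$
  and $d=u_{j'}$, where $j>j'$ because $c<d$.  Then
  $$
  a\geq x_{j+s\ell}-1\geq x_{j'+s\ell}\geq b,
  $$
  which contradicts $a<b$.
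\end{proof}

It remains to choose the parameters such that almost all vertices are closers of
windows:

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  We take $M:=kr$ and $L:=k$.  Each tree has $M^{r-h}$ nodes of height $h$.  The
  number of active vertices in its nodes of positive height is therefore
  $$
  A:=\sum_{h=1}^{r}km^hM^{r-h}=kM^r\sum_{h=1}^{r}\left(\frac mM\right)^h.
  $$
  We have $1-1/r\leq m/M\leq 1$, and thus $1-h/r\leq(m/M)^h\leq 1$ by
  Bernoulli's inequality.  Summing over $h$ gives
  \begin{equation}\label{eq:active}
    \frac{r-1}{2}\,kM^r\leq A\leq rkM^r.
  \end{equation}
  The other vertices in the blocks of one tree are the active vertices of the
  leaves and the first $k$ vertices of each block.  Since $M\geq 2$, their
  number is
  \begin{equation}\label{eq:other}
    Z:=kM^r+k\sum_{h=0}^{r}M^{r-h}\leq 3kM^r.
  \end{equation}
  Let $P:=A+Z$ be the number of vertices occupied by one tree.  From
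  \eqref{eq:active} and \eqref{eq:other} we obtain $Z\leq 6A/(r-1)$, so that
  $$
  \frac AP\geq\frac{r-1}{r+5}\geq 1-\frac 6r.
  $$
  The same two inequalities, together with $n\geq(kr)^{r+3}$, show that
  $$
  P+k\leq(r+4)kM^r\leq k^3r^2M^r\leq\frac nr.
  $$
  We now use $t:=\lfloor(n-k)/P\rfloor\geq 1$ trees.  They occupy $tP\leq n-k$
  vertices, as required, and $tP\geq n-k-P\geq(1-1/r)n$.  By
  Proposition~\ref{prop:admissible}, the number of windows is
  $$
  N=ktA\geq k\left(1-\frac 6r\right)\left(1-\frac 1r\right)n
  \geq\left(1-\frac 7r\right)kn.
  $$
  Propositions~\ref{prop:admissible} and~\ref{prop:crossings} allow us to apply
  Corollary~\ref{cor:windows}, and we conclude that
  \[
  \delta(n,k)\geq 4N-2kn\geq 2kn\left(1-\frac{14}{r}\right).\qedhere
  \]
\end{proof}

\begin{rmk}
  For $k=1$ the trees need not branch.  Taking $M=t=1$ and
  $L=r=\lfloor\sqrt{n-1}\rfloor-1$, we have $r+1$ blocks of $r+1$ vertices each,
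  and $N=r^2$ windows.  Corollary~\ref{cor:windows} then yields
  $\delta(n,1)\geq 2n-O(\sqrt n)$, which is a short proof of the bound
  in~\cite{Dehornoy2010}.

  For $k\geq 2$ the construction requires $M\geq 2$, so the height of the trees
  is at most logarithmic in $n$.  This is the reason for the size of the error
  term in Corollary~\ref{cor:asymptotic}.  In particular, we do not know
  whether the bound $2k(n-4k-1)$ of Theorem~\ref{thm:upper} is attained for
  large $n$, as it is for $k=1$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CapoyleasPach1992}
Vasilis Capoyleas and J\'anos Pach, \emph{A Tur\'an-type theorem on chords of a
convex polygon}, J. Combin. Theory Ser. B \textbf{56} (1992), 9--15.

\bibitem{CeballosLabbeStump2014}
Cesar Ceballos, Jean-Philippe Labb\'e, and Christian Stump, \emph{Subword
complexes, cluster complexes, and generalized multi-associahedra}, J. Algebraic
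Combin. \textbf{39} (2014), 17--51.

\bibitem{Dehornoy2010}
Patrick Dehornoy, \emph{On the rotation distance between binary trees}, Adv.
Math. \textbf{223} (2010), 1316--1355.

\bibitem{DressKoolenMoulton2002}
Andreas Dress, Jacobus~H. Koolen, and Vincent Moulton, \emph{On line
arrangements in the hyperbolic plane}, European J. Combin. \textbf{23} (2002),
549--557.

\bibitem{Jonsson2005}
Jakob Jonsson, \emph{Generalized triangulations and diagonal-free subsets of
stack polyominoes}, J. Combin. Theory Ser. A \textbf{112} (2005), 117--142.

\bibitem{MathieuThurston2024}
Claire Mathieu and William Thurston, \emph{Rotation distance using flows},
arXiv:2409.17905.

\bibitem{Nakamigawa2000}
Tomoki Nakamigawa, \emph{A generalization of diagonal flips in a convex
polygon}, Theoret. Comput. Sci. \textbf{235} (2000), 271--282.

\bibitem{Pilaud2010}
Vincent Pilaud, \emph{Multitriangulations, pseudotriangulations and some
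problems of realization of polytopes}, Ph.D. thesis, Universit\'e Paris Diderot
and Universidad de Cantabria, 2010, arXiv:1009.1605.

\bibitem{PilaudSantos2009}
Vincent Pilaud and Francisco Santos, \emph{Multitriangulations as complexes of
star polygons}, Discrete Comput. Geom. \textbf{41} (2009), 284--317,
arXiv:0706.3121.

\bibitem{Pournin2014}
Lionel Pournin, \emph{The diameter of associahedra}, Adv. Math. \textbf{259}
(2014), 13--42.

\bibitem{SleatorTarjanThurston1988}
Daniel~D. Sleator, Robert~E. Tarjan, and William~P. Thurston, \emph{Rotation
distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc.
\textbf{1} (1988), 647--681.

\end{thebibliography}

\end{document}
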